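\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\set}[2]{\{{#1}\mid{#2}\}}
\newcommand{\Set}[2]{\Big\{{#1}\,\Big|\;{#2}\Big\}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spann}{span}

\title{Split operators and $L_1$ estimates without ellipticity}
\author{Claude}
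\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a matrix differential operator~$A$ with constant coefficients split if its maximal minors are jointly comparable on~$\Co^d$ with a collection of products of real linear forms. A split operator need not be elliptic, homogeneous, or of constant rank; any system of iterated directional derivatives is an example. For split~$A$, we describe all differential operators~$Q$, exponents~$q>1$, and measures~$\nu$ such that~$\|Qu\|_{L_q(\nu)}\lesssim \|Au\|_{L_1}$: the inequality is true if and only if it is true for bump functions on parallelepipeds. The case~$q=\infty$ is included, and no cancellation condition is needed. In particular, multiplicative Sobolev and trace inequalities for iterated directional derivatives are characterized by dimension conditions of Brascamp--Lieb type.
\end{abstract}

\section{Introduction}
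Let~$v_1,\ldots,v_6$ be vectors in~$\R^4$, any four of which are linearly independent, and let~$\partial_v$ be the derivative along~$v$. Here are two inequalities for~$f\in C_0^\infty(\R^4)$:
\begin{align}
\label{Easy}\|f\|_{L_2}&\lesssim \|\partial_1\partial_2 f\|_{L_1}+\|\partial_3\partial_4 f\|_{L_1};\\
\label{Hard}\|\nabla f\|_{L_2}&\lesssim \|\partial_{v_1}\partial_{v_2}\partial_{v_3} f\|_{L_1}+\|\partial_{v_4}\partial_{v_5}\partial_{v_6} f\|_{L_1}.
\end{align}
The sign~$\lesssim$ hides a uniform multiplicative constant, and~$\asymp$ will stand for a two-sided estimate. Inequality~\eqref{Easy} is elementary:~$|f|$ exceeds neither~$\int|\partial_1\partial_2 f|\,dx_1dx_2$ nor~$\int|\partial_3\partial_4 f|\,dx_3dx_4$, and one multiplies these bounds. This does not work for~\eqref{Hard}, where the six directions do not fit into one coordinate system. The theory of canceling operators does not apply either, because the two symbols on the right vanish simultaneously on nine planes. We will obtain~\eqref{Hard} from a general criterion for the inequality
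\eq{\label{Main}
\|Qu\|_{L_q(\nu)}\lesssim \|Au\|_{L_1(\R^d)},\qquad u\in C_0^\infty(\R^d,\Co^n),
}
where~$A$ and~$Q$ are differential operators with constant coefficients and~$\nu$ is a Radon measure on~$\R^d$.

The elliptic case of~\eqref{Main} is well understood. Let~$A$ be elliptic and homogeneous of order~$m$, let~$Q=\nabla^{m-j}$ and~$q=\frac{d}{d-j}$, and let~$\nu$ be the Lebesgue measure. Following the work of Bourgain and Brezis~\cite{BB2007}, Van Schaftingen~\cite{VS2013} proved that, for~$0<j<d$, the inequality holds exactly when~$A$ is canceling, which means that no non-zero vector lies in the images of all the matrices~$A(\xi)$,~$\xi\in\R^d\setminus\{0\}$. For~$j=d$, the answer is the weak cancellation condition of Rai\c{t}\u{a}~\cite{Raita2019}. Stolyarov~\cite{Stolyarov2021} found a short Fourier analytic approach to the cases~$q=2$ and~$q=\infty$ that also covers anisotropic operators, and treated the other exponents in~\cite{Stolyarov2022} and~\cite{Stolyarov2026}. Operators of constant rank were studied in~\cite{Raita2018}. As for general measures, Maz'ya's theorem~\cite[Section~1.4]{Mazya2011} says that~$\|f\|_{L_q(\nu)}\lesssim\|\nabla^m f\|_{L_1}$ is equivalent to a growth condition on balls; see~\cite{GRVS2021} for versions with elliptic canceling operators.

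In these results,~$Qu$ is restored from~$Au$ by a Fourier multiplier that is singular at the origin only. Ellipticity is not necessary for~\eqref{Main}, as the example~\eqref{Easy} from~\cite{VS2013} shows, and~\cite{Stolyarov2021} closes with the suggestion that some of its estimates should have non-elliptic versions. The difficulty is that the multiplier then has poles, and the inequality may be critical with respect to many families of dilations at once. For example, each of the nine planes in~\eqref{Hard} produces such a family. There is a classical theory for derivatives along the coordinate axes, see~\cite{Ilin1963,Solonnikov1972,BIN1978,Kolyada1993} and the recent paper~\cite{Chen2026}, and first order directional derivatives can be handled by Gagliardo's lemma, see~\cite{SVS2019,ABBC2020}. We will solve the problem for a class of operators that contains all systems of iterated directional derivatives.

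We identify an operator with its symbol, which is obtained by replacing~$\partial_i$ with~$\xi_i$. Thus,~$A$ is an~$\ell\times n$ matrix of complex polynomials in~$d$ variables, and~$Q$ is a row of~$n$ polynomials (several rows may be treated one by one). If~$\sigma$ is a set of~$n$ rows of~$A$, we denote the corresponding minor by~$M_\sigma$. If~$\tau$ is a set of~$n-1$ rows of~$A$, we denote by~$Q_\tau$ the determinant formed by~$Q$ and these rows. In the scalar case~$n=1$, the~$M_\sigma$ are the entries of~$A$, and the only~$Q_\tau$ is~$Q$.

\begin{Def}
A polynomial is split if it equals~$\scalprod{v_1}{\xi}\cdots\scalprod{v_m}{\xi}$\textup, where~$m\geq 0$ and the vectors~$v_i\in\R^d\setminus\{0\}$ are not necessarily distinct. An operator~$A$ is split if there is a non-empty finite collection of split polynomials~$P_j$ such that
\eq{\label{Split}
\sum_\sigma|M_\sigma(\zeta)|\asymp\sum_j|P_j(\zeta)|,\qquad \zeta\in\Co^d.
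}
\end{Def}
Any column of split polynomials is a split operator, and so is any~$\Co$-elliptic operator, e.g. the symmetric gradient. More examples are given in Section~\ref{S4}. We do not assume any homogeneity.

By a parallelepiped we mean a set~$R=x+T([-1,1]^d)$, where~$T$ is an invertible real matrix. Its volume is denoted by~$|R|$, and its dual is~$R^*=\set{\xi\in\R^d}{T^*\xi\in[-1,1]^d}$. For a polynomial~$P$, let~$\|P\|_R=\max_{R^*}|P|$, and put
\eq{\label{Kappa}
\varkappa(R)=\frac{\max_\tau\|Q_\tau\|_R}{|R|\,\max_\sigma\|M_\sigma\|_R}.
}
Testing~\eqref{Main} on bump functions adapted to~$R$ shows that the constant there is at least of order~$\nu(R)^{1/q}\varkappa(R)$. Our main result says that a split operator has no other obstructions.

\begin{Th}\label{MainTheorem}
Let~$A$ be split\textup, let~$Q$ be arbitrary\textup, and let~$1<q<\infty$. For any Radon measure~$\nu$\textup, inequality~\eqref{Main} holds if and only if
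\eq{\label{Test}
\sup_R\,\nu(R)^{\frac1q}\varkappa(R)<\infty,
}
where the supremum is taken over all parallelepipeds. The best constant in~\eqref{Main} is comparable with this supremum uniformly in~$\nu$. The inequality~$\|Qu\|_{L_\infty}\lesssim\|Au\|_{L_1}$ holds if and only if~$\sup_R\varkappa(R)<\infty$.
\end{Th}

For the Lebesgue measure,~\eqref{Test} reduces to a pointwise inequality between the symbols. Fix a finite set~$\V\subset\R^d\setminus\{0\}$ that spans~$\R^d$ and contains all the vectors occurring in the polynomials~$P_j$ from~\eqref{Split}. Let
\eq{
\Lambda(\xi)=\min\Set{\big|\scalprod{b_1}{\xi}\cdots\scalprod{b_d}{\xi}\big|}{b_1,\ldots,b_d\in\V\ \text{form a basis}}.
}
\begin{Th}\label{SymbolTheorem}
Let~$A$ be split and let~$1<q\leq\infty$. The inequality~$\|Qu\|_{L_q(\R^d)}\lesssim\|Au\|_{L_1}$ holds if and only if
\eq{\label{Symbol}
\Lambda(\xi)^{1-\frac1q}\,|Q(\xi)e|\lesssim|A(\xi)e|,\qquad \xi\in\R^d,\ e\in\Co^n.
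}
\end{Th}

The answer is even more explicit for multiplicative inequalities. If~$U$ is a linear subspace of~$\R^d$ and~$P$ is a non-zero homogeneous polynomial, let~$\ord_UP$ be the order of vanishing of~$P$ on~$U^\perp$. For~$P=\partial_{v_1}\cdots\partial_{v_m}$, this is the number of indices~$i$ with~$v_i\in U$.
\begin{Th}\label{BLTheorem}
Let~$P_1,\ldots,P_r$ be split polynomials\textup, let~$Q\ne0$ be a homogeneous polynomial\textup, and let~$\theta_1,\ldots,\theta_r$ be positive numbers with sum one. Let~$W$ be a linear subspace of~$\R^d$ equipped with its Lebesgue measure\textup, and let~$1<q\leq\infty$. The inequality
\eq{\label{Multiplicative}
\|Qf\|_{L_q(W)}\lesssim\prod_{j=1}^r\|P_jf\|_{L_1(\R^d)}^{\theta_j},\qquad f\in C_0^\infty(\R^d),
}
holds if and only if
\eq{\label{BL}
\sum_{j=1}^r\theta_j\ord_UP_j\leq\ord_UQ+\dim U-\frac1q\dim(U\cap W)
}
for every linear subspace~$U\subset\R^d$\textup, with equality for~$U=\R^d$.
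\end{Th}
These statements are parallel to two facts about Brascamp--Lieb inequalities: it suffices to test them on Gaussians~\cite{Lieb1990}, and their validity is decided by dimension conditions on subspaces~\cite{BCCT2008}. We use neither fact.

\begin{Rem}\label{Sharpness}
Theorem~\textup{\ref{MainTheorem}} is false for~$q=1$. Indeed\textup,~$A=(\partial_1^2,\partial_2^2)$ and~$Q=\partial_1\partial_2$ satisfy~\eqref{Test} with the Lebesgue measure\textup, whereas~\eqref{Main} fails by Ornstein's theorem~\textup{\cite{Ornstein1962}}. One can neither restrict~\eqref{Split} to real~$\zeta$ nor allow complex linear forms\textup: take~$d=q=2$\textup,~$A=\Delta$\textup, and~$Q=\partial_1$. Thus\textup, our results complement those of~\textup{\cite{VS2013,Raita2019,Stolyarov2021}} and do not contain them. They also say nothing about operators with curved characteristic cones.
\end{Rem}

We briefly describe the proof. As in~\cite{Stolyarov2021}, the gain comes from the fact that the kernel restoring~$Qu$ from~$Au$ is not unique. In that paper, a good kernel is chosen once and for all, whereas ours depends on the point and on the function~$|Au|$. A power of~$\partial_v$ has two one-sided fundamental solutions. At each point and each scale, we use the side on which the mass of~$|Au|$ is under control. Changing the side or the scale produces an error that is smooth in one more direction, and the errors are estimated by induction over the subspaces spanned by vectors of~$\V$.

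Several ingredients are classical. One-sided integral representations are a basic tool of~\cite{BIN1978}. Partitions into pieces of equal mass go back to Birman and Solomyak~\cite{BS1967}, and Hilbert's Nullstellensatz was applied to~$\Co$-elliptic operators by Smith~\cite{Smith1970}. Lemma~\ref{TwoSides} below is close in spirit to Maz'ya's~$\Phi$-inequalities proved in~\cite{StolyarovPhi}.

\section{Local estimates and one-sided kernels}\label{S2}
Let~$R=x+T([-1,1]^d)$ and let~$N$ be a natural number. For a function~$\varphi$ and a polynomial~$P$, put~$\tilde\varphi(y)=\varphi(x+Ty)$ and~$\tilde P=P\circ(T^*)^{-1}$. Then,~$(P\varphi)(x+Ty)=(\tilde P\tilde\varphi)(y)$. Define
\eq{
[\varphi]_R=\max_{|\alpha|\leq N}\|\partial^\alpha\tilde\varphi\|_{L_\infty(\R^d)}.
}
For polynomials of degree at most~$N$, the norm~$\|P\|_R$ is comparable with the largest modulus of a coefficient of~$\tilde P$, and
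\eq{\label{Norms}
\|P_1P_2\|_R\asymp\|P_1\|_R\|P_2\|_R,\qquad \|P\varphi\|_{L_\infty}\lesssim\|P\|_R[\varphi]_R.
}
The constants depend on~$N$ and~$d$ only, since all these statements reduce to the case~$R=[-1,1]^d$, where the space of polynomials is a fixed finite dimensional normed space.

Let~$\V\subset\R^d\setminus\{0\}$ be a finite spanning set. A~$\V$-box is a parallelepiped
\eq{\label{Box}
R=x+\Set{\sum_{i=1}^dy_ib_i}{|y_i|\leq t_i},\qquad t_1\geq t_2\geq\ldots\geq t_d>0,
}
where~$b_1,\ldots,b_d\in\V$ form a basis. We always write~$U_i=\spann(b_1,\ldots,b_i)$ and~$U_0=\{0\}$. The dual of~\eqref{Box} is given by the inequalities~$|\scalprod{b_i}{\xi}|\leq t_i^{-1}$. Therefore, with constants that depend on~$\V$ only,
\eq{\label{BoxNorms}
|R|\asymp t_1t_2\cdots t_d,\qquad \|\partial_v\|_R\asymp t_i^{-1}\quad\text{for } v\in\V\cap(U_i\setminus U_{i-1}).
}
Given a natural number~$k$, we set
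\eq{
\Pi=\prod_{v\in\V}\partial_v^{2k}.
}

The first two lemmas show that~$\varkappa(R)$ is the correct constant for a single parallelepiped.
\begin{Le}\label{Testing}
For any~$A$\textup,~$Q$\textup, and~$R$\textup, there are functions~$u_1,\ldots,u_p\in C_0^\infty(\R^d,\Co^n)$ such that
\eq{
\sum_{i=1}^p|Qu_i|\gtrsim\max_\tau\|Q_\tau\|_R\quad\text{on } R,\qquad \|Au_i\|_{L_1}\lesssim|R|\max_\sigma\|M_\sigma\|_R.
}
If~$n=1$\textup, then also~$\|A_ju_i\|_{L_1}\lesssim|R|\,\|A_j\|_R$ for each entry~$A_j$ of~$A$. The number~$p$ and the constants do not depend on~$R$.
\end{Le}

\begin{Le}\label{Local}
Let~$A$ be split and let~$\V$ contain all the vectors occurring in the polynomials~$P_j$ from~\eqref{Split}. If~$k$ is sufficiently large and~$N$ is sufficiently large in terms of~$k$\textup, then
\eq{\label{LocalEstimate}
\Big|\int_{\R^d}(\Pi Qu)\,\varphi\Big|\lesssim\varkappa(R)\,|R|\,\|\Pi\|_R\,[\varphi]_R\int_{\supp\varphi}|Au|
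}
uniformly in~$u\in C_0^\infty(\R^d,\Co^n)$\textup,~$\varphi\in C_0^\infty(\R^d)$\textup, and~$R$.
\end{Le}

The passage from local estimates to a global one does not involve~$A$ or~$Q$.
\begin{Th}\label{Global}
Let~$1<q<\infty$ and~$F\in C_0^\infty(\R^d)$. Let~$\nu$ be a Radon measure and let~$\mu$ be a finite absolutely continuous measure on~$\R^d$. Assume that
\eq{\label{Hypothesis}
\nu(R)^{\frac1q}\Big|\int_{\R^d}(\Pi F)\,\varphi\Big|\leq|R|\,\|\Pi\|_R\,[\varphi]_R\,\mu(\supp\varphi)
}
for any~$\V$-box~$R$ and any~$\varphi\in C_0^\infty(\R^d)$ supported in~$R$. Then\textup,~$\|F\|_{L_q(\nu)}\lesssim\mu(\R^d)$\textup, and the constant depends on~$\V$\textup,~$k$\textup,~$N$\textup, and~$q$ only.
\end{Th}

The choice between the two sides is made in the following lemma. It is the only place in the proof of Theorem~\ref{Global} where we need~$q>1$. For a real~$s$ of either sign,~$s[a,b]$ denotes the set~$\set{sy}{a\leq y\leq b}$.
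\begin{Le}\label{TwoSides}
Let~$(X,\nu)$ be a measure space\textup, let~$\lambda\colon X\to\R$ be measurable\textup, and let~$\rho$ be a finite Borel measure on~$\R$ without atoms. Let~$1<q<\infty$\textup,~$K\geq1$\textup, and~$s_0>0$. For an interval~$I$\textup, write~$\|G\|_I=\|G\|_{L_q(\lambda^{-1}(I),\nu)}$. Assume that measurable functions~$G_s$\textup,~$0<|s|\leq s_0$\textup, tend to zero pointwise as~$s\to0$ and satisfy
\begin{align}
\label{Scale}\|G_s-G_{s'}\|_I&\leq\rho\big(I+s[\tfrac14,K]\big)\qquad\text{whenever }\ \tfrac12\leq s'/s\leq1,\\
\label{Side}\|G_s-G_{-s}\|_I&\leq\rho\big(I+s[-K,K]\big)
\end{align}
for any bounded interval~$I$. Then\textup,~$\|G_{s_0}\|_{L_q(X,\nu)}\lesssim\rho(\R)$\textup, and the constant depends on~$K$ and~$q$ only.
\end{Le}

Now we introduce the kernels. Fix a function~$\chi\in C^\infty(\R)$ that equals one on~$(-\infty,1]$ and zero on~$[2,\infty)$. For~$a\in\R\setminus\{0\}$, let
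\eq{\label{Kernel}
E_a(y)=\frac{|y|^{2k-1}+(\sign a)\,y^{2k-1}}{2\,(2k-1)!}\;\chi\Big(\frac ya\Big),\qquad y\in\R.
}
This is a one-sided fundamental solution for the derivative of order~$2k$, truncated at the scale~$|a|$. We will use three properties of these functions.
\begin{enumerate}[(E1)]
\item The support of~$E_a$ contains~$0$ and lies in~$a[0,2]$, and~$|E_a|\lesssim|a|^{2k-1}$.
\item The difference~$E_a-E_{a'}$ is infinitely differentiable, whatever the signs of~$a$ and~$a'$ are. If~$|a|\asymp|a'|\asymp t$, then its derivative of order~$j$ is~$O(t^{2k-1-j})$.
\item If~$\frac12\leq a'/a\leq1$, then~$E_a-E_{a'}$ is supported in~$a[\frac12,2]$.
\end{enumerate}
The first and the third properties are clear from~\eqref{Kernel}. For the second, note that the terms with~$|y|^{2k-1}$ cancel when~$|y|\leq\min(|a|,|a'|)$; the bound follows by scaling.

For a family~$h=(h_v)_{v\in\V}$ of continuous compactly supported functions on the line, define
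\eq{
\Phi[h](x)=\int_{\R^\V}(\Pi F)\Big(x+\sum_{v\in\V}y_vv\Big)\prod_{v\in\V}h_v(y_v)\,dy,\qquad Z(h)=\Set{\sum_{v\in\V}y_vv}{y_v\in\supp h_v}.
}
\begin{Def}\label{Admissible}
Let~$0\leq m\leq d$ and~$C\geq1$. A family~$h$ is admissible of level~$m$ with constant~$C$ if there are linearly independent vectors~$b_1,\ldots,b_m\in\V$ and numbers~$t_0\geq t_1\geq\ldots\geq t_m>0$ such that
\begin{enumerate}[\upshape (i)]
\item if~$1\leq i\leq m$ and~$v\in U_i\setminus U_{i-1}$\textup, then~$\supp h_v\subset[-Ct_i,Ct_i]$ and~$|h_v|\leq Ct_i^{2k-1}$\textup;
\item if~$1\leq i\leq m$\textup, then~$h_{b_i}\in C^\infty(\R)$ and~$|h_{b_i}^{(j)}|\leq Ct_i^{2k-1-j}$ for~$0\leq j\leq N$\textup;
\item if~$v\notin U_m$\textup, then~$h_v=E_{a_v}$ with~$C^{-1}t_m\leq|a_v|\leq Ct_m$.
\end{enumerate}
\end{Def}
The level is the number of independent directions in which the kernel of~$\Phi[h]$ is known to be smooth. Let~$B_r$ be the open ball of radius~$r$ centered at the origin. Theorem~\ref{Global} will follow from the case~$m=0$ of the next statement.
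\begin{St}\label{Induction}
Assume the hypotheses of Theorem~\textup{\ref{Global}}. Let~$h$ be admissible of level~$m$ with constant~$C$\textup, let~$\eps>0$\textup, and let~$X\subset\R^d$ be a Borel set. Then\textup,
\eq{\label{InductionEstimate}
\|\Phi[h]\|_{L_q(X,\nu)}\lesssim\mu\big(X+Z(h)+B_{\eps t_m}\big),
}
and the constant depends on~$\V$\textup,~$k$\textup,~$N$\textup,~$q$\textup,~$C$\textup, and~$\eps$ only.
\end{St}

\section{Proofs}
\begin{proof}[Proof of Lemma~\ref{Testing}]
Let~$w_\tau$ be the column of cofactors of the row~$Q$ in the determinant~$Q_\tau$. Then,~$Qw_\tau=Q_\tau$, and every entry of~$Aw_\tau$ is either zero or one of the~$\pm M_\sigma$. Let~$N$ bound the degrees of all the~$Q_\tau$ and~$M_\sigma$. Fix~$\psi\in C_0^\infty(\R^d)$ that equals one in a neighborhood of~$[-1,1]^d$, define~$\varphi_\alpha$ by~$\tilde\varphi_\alpha(y)=y^\alpha\psi(y)$,~$|\alpha|\leq N$, and consider the functions~$u=w_\tau(\partial)\varphi_\alpha$. The upper bounds follow from~\eqref{Norms}; note that~$w_\tau=1$ when~$n=1$.

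To get the lower bound, pick~$z\in[-1,1]^d$. The coefficient of~$\xi^\beta$ in~$\tilde Q_\tau$ is obtained by applying the operator~$\tilde Q_\tau$ to the function~$y\mapsto(y-z)^\beta/\beta!$ and evaluating the result at~$z$. Hence, it is a linear combination of the numbers~$(\tilde Q_\tau\tilde\varphi_\alpha)(z)$ with bounded coefficients. Thus,~$\sum_\alpha|Q_\tau\varphi_\alpha|\gtrsim\|Q_\tau\|_R$ everywhere on~$R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Local}]
Write~$M=(M_\sigma)_\sigma$ and~$P=(P_j)_j$, and consider the cone
\eq{
\Sigma=\set{(zM(\zeta),zP(\zeta))}{z\in\Co,\ \zeta\in\Co^d}
}
in the complex space with coordinates~$(m_\sigma,p_j)$. It is the image of a polynomial map, hence a constructible set, and so its Zariski closure coincides with its Euclidean closure (see~\cite[Chapter~I, \S\S8, 10]{Mumford1999}). By~\eqref{Split},~$|p|\lesssim|m|$ on this closure. In particular, each~$p_j$ vanishes at those points of the closure where all the~$m_\sigma$ do. By the Nullstellensatz, there is~$r\geq1$ such that each~$p_j^r$ lies in the ideal generated by the~$m_\sigma$ and the polynomials vanishing on~$\Sigma$. Since~$\Sigma$ is a cone, we may pass to homogeneous components and obtain the identities
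\eq{\label{Nullstellensatz}
P_j^r=\sum_\sigma H_{j,\sigma}(M,P)\,M_\sigma,
}
where the~$H_{j,\sigma}$ are homogeneous polynomials of degree~$r-1$ with constant coefficients. Next, if~$A_i$ are the rows of~$A$, then Cramer's rule gives
\eq{\label{Cramer}
M_\sigma Q=\sum_{i\in\sigma}\pm\,Q_{\sigma\setminus\{i\}}A_i.
}

Let~$k$ be so large that every~$P_j^r$ divides~$\Pi$. By~\eqref{Nullstellensatz} and~\eqref{Cramer}, for each~$j$,
\eq{
\Pi Q=\sum_iC_{j,i}A_i,\qquad C_{j,i}=\frac{\Pi}{P_j^r}\sum_{\sigma\ni i}\pm\,H_{j,\sigma}(M,P)\,Q_{\sigma\setminus\{i\}}.
}
Let~$N$ bound the degrees of all the polynomials involved. Given~$R$, choose~$j$ with the largest~$\|P_j\|_R$. Then,~$\|P_j\|_R\asymp\max_\sigma\|M_\sigma\|_R$ by~\eqref{Split}, and~\eqref{Norms} yields
\eq{
\|C_{j,i}\|_R\lesssim\frac{\|\Pi\|_R}{\|P_j\|_R^r}\,\|P_j\|_R^{r-1}\max_\tau\|Q_\tau\|_R\asymp\varkappa(R)\,|R|\,\|\Pi\|_R.
}
Integration by parts gives~$\int(\Pi Qu)\varphi=\sum_i\int(A_iu)\,C_{j,i}(-\partial)\varphi$. The set~$R^*$ is symmetric, so the second estimate in~\eqref{Norms} leads to~\eqref{LocalEstimate}.
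\end{proof}

\begin{proof}[Proof of Lemma~\ref{TwoSides}]
We may assume that every interval of positive length has positive~$\rho$-measure: add a multiple of the Gaussian measure to~$\rho$ and let the multiple tend to zero at the end. We work with half-open intervals~$[a,b)$; since~$\rho$ has no atoms, endpoints do not affect their measure.

For an interval~$J$ with~$|J|\leq2Ks_0$, put~$s_J=|J|/(2K)$ and define a function~$H_J$ on~$\lambda^{-1}(J)$ by
\eq{
H_J(x)=\begin{cases}G_{s_J}(x),&\lambda(x)\text{ lies in the left half of }J;\\ G_{-s_J}(x),&\lambda(x)\text{ lies in the right half of }J.\end{cases}
}
Here the halves are taken with respect to length. We claim that
\eq{\label{Nested}
\|H_J-H_{J'}\|_{J'}\lesssim\rho(J)\qquad\text{whenever }J'\subset J,
}
however small the ratio~$|J'|/|J|$ is.

It suffices to estimate~$\|H_J-H_{J'}\|_I$, where~$I$ is the intersection of a half of~$J$ with a half of~$J'$. By symmetry, we may assume that~$I$ lies in the left half of~$J$. Let~$r\geq0$ be the largest integer with~$2^{-r}s_J\geq s_{J'}$. We pass from~$s_J$ to~$s_{J'}$ through the numbers~$2^{-i}s_J$,~$0\leq i\leq r$, and use~\eqref{Scale} at each step:
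\eq{
\|G_{s_J}-G_{s_{J'}}\|_I\leq\sum_{i=0}^r\rho\big(I+2^{-i}s_J[\tfrac14,K]\big).
}
The intervals on the right lie in~$J$, because~$Ks_J=|J|/2$. Moreover,~$|I|\leq Ks_{J'}\leq K2^{-i}s_J$, so the~$i$-th of them is contained in~$\inf I+2^{-i}s_J[\frac14,2K]$. Therefore, every point belongs to at most~$1+\log_2(8K)$ of these intervals, and the sum is~$O(\rho(J))$. If~$I$ lies in the left half of~$J'$, this is the desired bound. Otherwise,~$I$ lies in the right half of~$J'$ and in the left half of~$J$. Then,
\eq{
I+s_{J'}[-K,K]=I+\big[-\tfrac12|J'|,\tfrac12|J'|\big]\subset J,
}
and~$\|G_{s_{J'}}-G_{-s_{J'}}\|_I\leq\rho(J)$ by~\eqref{Side}. The claim~\eqref{Nested} is proved.

Now let~$J_0$ be an interval of length~$2Ks_0$. For each~$i\geq0$, split it into~$2^i$ intervals of equal~$\rho$-measure. These partitions are nested. Define the function~$H^i$ on~$\lambda^{-1}(J_0)$ by setting~$H^i=H_J$ on~$\lambda^{-1}(J)$ for every interval~$J$ of the~$i$-th partition. By~\eqref{Nested},
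\eq{
\|H^i-H^{i+1}\|_{J_0}^q\lesssim2^{i+1}\big(2^{-i}\rho(J_0)\big)^q.
}
The lengths of the intervals containing a given point tend to zero, so~$H^i\to0$ pointwise. Consequently,
\eq{
\|H_{J_0}\|_{J_0}\leq\sum_{i\geq0}\|H^i-H^{i+1}\|_{J_0}\lesssim\sum_{i\geq0}2^{-i(1-\frac1q)}\rho(J_0)\lesssim\rho(J_0).
}
Finally,~\eqref{Side} implies~$\|G_{s_0}-H_{J_0}\|_{J_0}\leq\rho(2J_0)$, where~$2J_0$ is the concentric interval of double length. We tile the line with intervals~$J_0$ and add the estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Induction}]
We use descending induction on~$m$, proving the statement for all~$C$ and~$\eps$ at once. Denote the open set~$X+Z(h)+B_{\eps t_m}$ by~$Y$.

\emph{The case~$m=d$.} Write~$t(v)=t_i$ for~$v\in U_i\setminus U_{i-1}$. We have
\eq{
\Phi[h](x)=\int_{\R^d}(\Pi F)(x+z)\varphi(z)\,dz,\qquad\varphi=\varphi_0*\omega,
}
where~$\varphi_0(\sum y_ib_i)=|\det(b_1,\ldots,b_d)|^{-1}\prod h_{b_i}(y_i)$, and~$\omega$ is the convolution, over the remaining~$v\in\V$, of the images of the measures~$h_v(y)\,dy$ under the maps~$y\mapsto yv$. The function~$\varphi$ is smooth and supported in~$Z(h)$. Let~$R=\set{\sum y_ib_i}{|y_i|\leq C_1t_i}$. A vector~$v\in U_i$ is a combination of~$b_1,\ldots,b_i$, and~$t_i\leq t_{i-1}\leq\ldots\leq t_1$. Hence,~(i) shows that~$Z(h)\subset R$ if~$C_1$ is sufficiently large in terms of~$C$ and~$\V$. By~(i),~(ii), and~\eqref{BoxNorms},
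\eq{
[\varphi]_R\leq[\varphi_0]_R\,\|\omega\|\lesssim\frac{1}{t_1\cdots t_d}\prod_{v\in\V}t(v)^{2k}\asymp\frac{1}{|R|\,\|\Pi\|_R}.
}
Thus,~\eqref{Hypothesis} applied to the box~$x+R$ gives
\eq{
\nu(x+R)^{\frac1q}\,|\Phi[h](x)|\lesssim\mu(x+Z(h)),\qquad x\in\R^d.
}
Tile~$\R^d$ with translates~$S$ of~$\frac12R$. If~$x\in S\cap X$, then~$S\subset x+R$ and~$x+Z(h)\subset Y\cap(S+R)$. Therefore,
\eq{
\|\Phi[h]\|_{L_q(S\cap X,\nu)}\lesssim\mu\big(Y\cap(S+R)\big).
}
The sets~$S+R$ have bounded overlap, and summation over~$S$ proves~\eqref{InductionEstimate}.

\emph{The case~$m<d$.} The set~$\V'=\V\setminus U_m$ is non-empty. Choose a linear functional~$\lambda$ of norm one that vanishes on~$U_m$ and does not vanish at any~$v\in\V'$. We make this choice once for each of the finitely many possible spaces~$U_m$, so~$|\lambda(v)|\asymp1$ for~$v\in\V'$. For~$s\ne0$, define
\eq{\label{Hs}
h^s_v=\begin{cases}h_v,&v\in U_m;\\ E_{s/\lambda(v)},&v\in\V',\end{cases}\qquad\quad G_s=\Phi[h^s].
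}
The function~$\Pi F$ is bounded and~$\|E_a\|_{L_1}\lesssim|a|^{2k}$, so~$G_s\to0$ pointwise as~$s\to0$. Put
\eq{\label{Parameters}
s_0=\delta t_m,\qquad\eps'=\min\big(\tfrac\eps2,\tfrac14\big),
}
where~$\delta\in(0,1)$ depends on~$\eps$ and~$\V$ only and satisfies~$2\delta\sum_{v\in\V'}|v|/|\lambda(v)|\leq\eps/2$.

We will compare two families~$g$ and~$g'$ at a scale~$t\leq t_m$ in the following three situations, where~$0<|s|\leq s_0$:
\begin{enumerate}[(a)]
\item $g=h$,\ \ $g'=h^{s_0}$,\ \ $t=t_m$;
\item $g=h^s$,\ \ $g'=h^{s'}$ with~$\frac12\leq s'/s\leq1$,\ \ $t=|s|$;
\item $g=h^s$,\ \ $g'=h^{-s}$,\ \ $t=|s|$.
\end{enumerate}
In each of them, the functions~$g_v$ and~$g'_v$ with~$v\in\V'$ have the form~$E_a$,~$|a|\asymp t$. Replacing the~$g_v$ with the~$g'_v$ one at a time, we get
\eq{
\Phi[g]-\Phi[g']=\sum_{w\in\V'}\Phi[g^{(w)}],
}
where~$g^{(w)}_w=g_w-g'_w$ and~$g^{(w)}_v\in\{g_v,g'_v\}$ for~$v\ne w$. By~(E1) and~(E2), the family~$g^{(w)}$ is admissible of level~$m+1$, with~$b_{m+1}=w$ and~$t_{m+1}=t$. Its constant depends on~$\V$,~$k$,~$N$,~$C$, and~$\delta$ only. The induction hypothesis yields
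\eq{\label{Difference}
\|\Phi[g]-\Phi[g']\|_{L_q(X',\nu)}\lesssim\sum_{w\in\V'}\mu\big(X'+Z(g^{(w)})+B_{\eps't}\big)
}
for any Borel set~$X'\subset X$.

The sets on the right in~\eqref{Difference} lie in~$Y$. Indeed, if~$v\in\V'$ and~$y\in\supp g_v^{(w)}$, then either~$y\in\supp h_v$ or~$|y|\leq2s_0/|\lambda(v)|$. Since~$0\in\supp h_v$, the choice of~$\delta$ shows that every point of~$Z(g^{(w)})$ is within distance~$\eps t_m/2$ from~$Z(h)$. Also,~$\eps't\leq\eps t_m/2$. In particular, in situation~(a) we obtain
\eq{\label{First}
\|\Phi[h]-G_{s_0}\|_{L_q(X,\nu)}\lesssim\mu(Y).
}

In the other two situations, we also keep track of the values of~$\lambda$. Let~$z=\sum y_vv$ with~$y_v\in\supp g_v^{(w)}$. The vectors~$v\in U_m$ do not contribute to~$\lambda(z)$. In situation~(b), we have~$y_w\lambda(w)\in s[\frac12,2]$ by~(E3), and~$y_v\lambda(v)\in s[0,2]$ for the other~$v\in\V'$. In situation~(c),~$|y_v\lambda(v)|\leq2|s|$ for all~$v\in\V'$. Moreover,~$|\lambda|\leq|s|/4$ on~$B_{\eps't}$. Thus, with~$K=2\,\#\V+1$,
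\eq{
\lambda\big(Z(g^{(w)})+B_{\eps't}\big)\subset\begin{cases}s[\frac14,K]&\text{in situation (b)};\\ s[-K,K]&\text{in situation (c)}.\end{cases}
}
Take~$X'=X\cap\lambda^{-1}(I)$ in~\eqref{Difference}. We see that the restrictions of the~$G_s$ to~$X$ satisfy~\eqref{Scale} and~\eqref{Side}, where~$\rho$ is a constant multiple of the image of~$\mu|_Y$ under~$\lambda$. This measure has no atoms, because~$\mu$ is absolutely continuous. Lemma~\ref{TwoSides} gives~$\|G_{s_0}\|_{L_q(X,\nu)}\lesssim\mu(Y)$, and~\eqref{InductionEstimate} follows from this and~\eqref{First}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Global}]
Fix a linear functional~$\lambda$ that does not vanish at any~$v\in\V$. Let~$X=\supp F$, let~$s$ exceed the diameter of~$\lambda(X)$, and put~$h_v=E_{s/\lambda(v)}$. This family is admissible of level zero, with~$t_0=s$ and a constant that depends on~$\V$ only.

Let~$x\in X$. The integrand in~$\Phi[h](x)$ vanishes unless all the numbers~$y_v\lambda(v)$ are positive. On this orthant,~$(\Pi F)(x+\sum y_vv)$ vanishes unless~$\sum y_v\lambda(v)\leq s$, and then all the cutoffs~$\chi$ are equal to one. Hence, the cutoffs may be omitted. For~$g\in C_0^\infty(\R)$ and either choice of the sign,
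\eq{
\int_{\pm y>0}\frac{|y|^{2k-1}}{(2k-1)!}\,g^{(2k)}(y)\,dy=g(0).
}
Applying this formula in each variable~$y_v$, we get~$\Phi[h]=F$ on~$X$. By Proposition~\ref{Induction},~$\|F\|_{L_q(\nu)}\lesssim\mu(\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Let~$\Theta$ be the supremum in~\eqref{Test}. Substituting the functions from Lemma~\ref{Testing} into~\eqref{Main}, we see that the constant there is at least a multiple of~$\Theta$. Conversely, if~$\Theta<\infty$, then Lemma~\ref{Local} shows that~$F=Qu$ satisfies~\eqref{Hypothesis} with~$\mu$ equal to a constant multiple of~$\Theta|Au|\,dx$. Theorem~\ref{Global} gives~$\|Qu\|_{L_q(\nu)}\lesssim\Theta\|Au\|_{L_1}$.

By translation invariance, the~$L_\infty$ inequality is the same as~\eqref{Main} with~$q=2$ and~$\nu$ equal to the unit mass at the origin. Since~$\varkappa$ is translation invariant as well, we have~$\Theta=\sup_R\varkappa(R)$ in this case.
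\end{proof}

\begin{proof}[Proof of Theorem~\ref{SymbolTheorem}]
First,~\eqref{Symbol} is equivalent to
\eq{\label{MinorsPointwise}
\Lambda(\xi)^{1-\frac1q}\max_\tau|Q_\tau(\xi)|\lesssim\max_\sigma|M_\sigma(\xi)|,\qquad\xi\in\R^d.
}
In one direction, substitute~$e=w_\tau(\xi)$ from the proof of Lemma~\ref{Testing}. In the other, we may assume~$\Lambda(\xi)\ne0$. Every~$v\in\V$ belongs to a basis in~$\V$, so no~$P_j$ vanishes at~$\xi$. By~\eqref{Split}, the largest minor~$M_\sigma(\xi)$ is non-zero, and we use~\eqref{Cramer} for this minor. By Theorem~\ref{MainTheorem}, it remains to show that~\eqref{MinorsPointwise} is equivalent to
\eq{\label{MinorsBoxes}
|R|^{\frac1q-1}\max_\tau\|Q_\tau\|_R\lesssim\max_\sigma\|M_\sigma\|_R\qquad\text{for all }R.
}

Assume~\eqref{MinorsPointwise}. Given~$R$ and~$Q_\tau\ne0$, choose~$\xi\in R^*$ at which~$|Q_\tau(\xi)\prod_{v\in\V}\scalprod{v}{\xi}|$ is maximal. By~\eqref{Norms},~$|Q_\tau(\xi)|\asymp\|Q_\tau\|_R$ and~$|\scalprod{v}{\xi}|\asymp\|\partial_v\|_R$ for all~$v\in\V$. For any basis~$b_1,\ldots,b_d$ in~$\V$, the set~$R^*$ lies in~$\set{\eta}{|\scalprod{b_i}{\eta}|\leq\|\partial_{b_i}\|_R\text{ for all }i}$. Hence,~$|R|^{-1}\asymp|R^*|\lesssim\Lambda(\xi)$, and~\eqref{MinorsBoxes} follows.

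Assume~\eqref{MinorsBoxes} and let~$\Lambda(\xi)\ne0$. Choose~$b_1,\ldots,b_d$ successively so that~$b_i$ minimizes~$|\scalprod{v}{\xi}|$ over~$v\in\V\setminus U_{i-1}$, and put~$t_i=|\scalprod{b_i}{\xi}|^{-1}$. These numbers do not increase. For the box~\eqref{Box}, we have~$\xi\in R^*$ and~$\Lambda(\xi)\lesssim|R|^{-1}$. By~\eqref{BoxNorms} and the choice of the~$b_i$, also~$\|\partial_v\|_R\lesssim|\scalprod{v}{\xi}|$ for all~$v\in\V$. Thus,~$\|P_j\|_R\lesssim|P_j(\xi)|$, and~\eqref{MinorsPointwise} follows from~\eqref{Split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BLTheorem}]
For~$q=\infty$, both~\eqref{Multiplicative} and~\eqref{BL} mean the same as for~$q=2$ and~$W=\{0\}$, the Lebesgue measure on~$\{0\}$ being the unit mass. So, let~$q<\infty$. Denote the Lebesgue measure on~$W$ by~$\nu$, the difference between the right and the left hand sides of~\eqref{BL} by~$D(U)$, and put
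\eq{
\Theta(R)=\frac{\nu(R)^{\frac1q}\|Q\|_R}{|R|\prod_j\|P_j\|_R^{\theta_j}}.
}

If~\eqref{Multiplicative} holds, then~$\Theta(R)\lesssim1$ by Lemma~\ref{Testing}. Complete a basis of~$U$ to a basis of~$\R^d$, and let~$R$ be centered at the origin, with edges of length~$t$ along the basis of~$U$ and of unit length along the other basis vectors. As~$t\to\infty$, we have~$|R|\asymp t^{\dim U}$,~$\nu(R)\gtrsim t^{\dim(U\cap W)}$, and~$\|P\|_R\asymp t^{-\ord_UP}$ for any non-zero homogeneous~$P$. Therefore,~$\Theta(R)\gtrsim t^{-D(U)}$, and~$D(U)\geq0$. For~$U=\R^d$, the same relations hold as~$t\to0$, so~$D(\R^d)=0$.

Now assume~\eqref{BL}. Let~$\V$ be a finite spanning set that contains all the vectors occurring in the~$P_j$, and let~$R$ be the~$\V$-box~\eqref{Box}. For a real function~$\gamma$ of a subspace with~$\gamma(\{0\})=0$, write
\eq{\label{Abel}
t^{\gamma}=\prod_{i=1}^dt_i^{\gamma(U_i)-\gamma(U_{i-1})}=t_d^{\gamma(\R^d)}\prod_{i=1}^{d-1}\Big(\frac{t_i}{t_{i+1}}\Big)^{\gamma(U_i)}.
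}
By~\eqref{BoxNorms},~$|R|\asymp t^{\dim}$ and~$\|P_j\|_R\asymp t^{-\ord P_j}$. Expand~$Q$ in the monomials~$\prod_i\scalprod{b_i}{\xi}^{\beta_i}$. Each monomial that occurs satisfies~$\beta_1+\ldots+\beta_i\geq\ord_{U_i}Q$, with equality for~$i=d$. Hence,~$\|Q\|_R\lesssim t^{-\ord Q}$. Finally, consider the indices~$i$ with~$U_i\cap W\ne U_{i-1}\cap W$. There are~$\dim W$ of them, and the last non-zero coordinate of any non-zero vector~$\sum y_ib_i\in W$ has such an index. So, the corresponding~$y_i$ form a coordinate system on~$W$, and~$\nu(R)\lesssim t^{\dim(\,\cdot\,\cap W)}$. Altogether,~$\Theta(R)\lesssim t^{-D}\leq1$ by~\eqref{Abel}.

Let~$f\ne0$ and~$c_j=\|P_jf\|_{L_1}$; these numbers are positive. Apply Lemma~\ref{Local} to each of the operators~$P_j$, with the same~$k$ and~$N$, and take the weighted geometric mean of the resulting estimates. By the bound on~$\Theta(R)$ and the inequality between the arithmetic and geometric means,~$F=Qf$ satisfies~\eqref{Hypothesis} with~$\mu$ equal to a constant multiple of
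\eq{
\Big(\prod_jc_j^{\theta_j}\Big)\sum_j\frac{\theta_j}{c_j}\,|P_jf|\,dx.
}
Theorem~\ref{Global} gives~\eqref{Multiplicative}.
\end{proof}

\section{Examples}\label{S4}
\paragraph{Directions in general position.} Let~$d\geq2$ and let each of~$P_1,\ldots,P_r$ be a product of~$m$ directional derivatives. Assume that any~$d$ or fewer of these~$rm$ directions are linearly independent, and let~$1\leq s\leq\min(m,d)$ be an integer. Then,
\eq{\label{Generic}
\|\nabla^{m-s}f\|_{L_{\frac{d}{d-s}}}\lesssim\prod_{j=1}^r\|P_jf\|_{L_1}^{\theta_j}\qquad\text{if and only if}\qquad\max_j\theta_j\leq\frac sd.
}
Indeed, with~$W=\R^d$, the right hand side of~\eqref{BL} equals~$\ord_UQ+\frac sd\dim U$, and equality holds for~$U=\R^d$. A proper subspace~$U$ contains at most~$\dim U$ of the directions, so the condition on the~$\theta_j$ is sufficient. For necessity, let~$U$ be the line spanned by one of the directions and choose a monomial~$Q$ with~$\ord_UQ=0$.

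In particular,~$r$ such operators control all the derivatives of order~$m-s$ as soon as~$rs\geq d$, although the system is not elliptic when~$r<d$. Inequality~\eqref{Hard} is the borderline case~$d=4$,~$m=3$,~$r=s=2$.

\paragraph{Split systems.} The following operators satisfy~\eqref{Split}.
\begin{enumerate}[1)]
\item Operators with rows~$P_i(\xi)e_i$, where the~$P_i$ are split polynomials and the constant rows~$e_i$ span~$\Co^n$. Each maximal minor is a constant multiple of a split polynomial.
\item Homogeneous operators of order~$m$ that are~$\Co$-elliptic, i.e.~$A(\zeta)$ is injective for~$\zeta\in\Co^d\setminus\{0\}$. Here~$\sum_\sigma|M_\sigma(\zeta)|\asymp\sum_i|\zeta_i^{mn}|$.
\item The two-diagonal systems~$(\varphi_1,\ldots,\varphi_n)\mapsto(\partial_2^{b}\varphi_j-\partial_1^{a}\varphi_{j+1})_{j=0}^n$, where~$\varphi_0=\varphi_{n+1}=0$, studied in~\cite{KMS2015} and~\cite{Stolyarov2021}. Their maximal minors are~$\pm\xi_1^{ja}\xi_2^{(n-j)b}$. One may replace~$\partial_1^a$ and~$\partial_2^b$ with any two split polynomials in any number of variables.
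\item Tensor products~$A\otimes A'$ of split symbols. This follows from the identities~$\sum_\sigma|M_\sigma|^2=\det(A^*A)$ and~$\det\big((A\otimes A')^*(A\otimes A')\big)=\det(A^*A)^{n'}\det(A'^*A')^n$, where~$n'$ is the number of columns of~$A'$.
\end{enumerate}
Condition~\eqref{Symbol} sees only the size of~$|A(\xi)e|$. Since the symmetric gradient~$\mathcal{E}$ is~$\Co$-elliptic, it may replace the full gradient in any inequality~$\|Qu\|_{L_q}\lesssim\sum_j\|P_j\nabla u\|_{L_1}$ for vector fields, provided the~$P_j$ are split and~$q>1$. For example,
\eq{
\|u\|_{L_\infty(\R^d)}\lesssim\|\partial_1\cdots\partial_{d-1}\mathcal{E}u\|_{L_1},\qquad \|u\|_{L_2(\R^4)}\lesssim\|\partial_1\mathcal{E}u\|_{L_1}+\|\partial_2\mathcal{E}u\|_{L_1}.
}
Here~$\V$ is the standard basis and~$\Lambda(\xi)=|\xi_1\cdots\xi_d|$. With the same~$\V$, a list of partial derivatives~$\partial^\alpha$ in the role of~$A$, and~$Q=\partial^\beta$, condition~\eqref{Symbol} is the scaling condition of the classical theory: the point~$\beta+(1-\frac1q)(1,\ldots,1)$ lies in the convex hull of the multi-indices~$\alpha$.

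\paragraph{Lorentz spaces and curved surfaces.} Let~$A$ be split and assume that~$\|Qu\|_{L_p(\R^d)}\lesssim\|Au\|_{L_1}$ for some~$p\in(1,\infty)$. Then,~$\varkappa(R)\lesssim|R|^{-1/p}$. By Theorem~\ref{MainTheorem}, inequality~\eqref{Main} holds, with a uniform constant, whenever~$q>1$ and
\eq{\label{Affine}
\nu(R)\lesssim|R|^{\frac qp}\qquad\text{for all parallelepipeds }R.
}
Let~$1<q<p$. If the decreasing rearrangement of a weight~$w$ does not exceed~$t^{q/p-1}$, then~$\nu=w\,dx$ satisfies~\eqref{Affine}. The supremum of~$\int|F|^qw$ over such weights is~$\int_0^\infty F^*(t)^qt^{q/p-1}\,dt$. Thus, the inequality we started with improves to the Lorentz scale:
\eq{
\|Qu\|_{L_{p,q}(\R^d)}\lesssim\|Au\|_{L_1}\qquad\text{for any }q\in(1,p).
}
Another choice is the surface measure on the unit sphere, which satisfies~$\nu(R)\lesssim|R|^{\frac{d-1}{d+1}}$. To see this, apply the Stein--Tomas inequality~$\|\hat g\|_{L_2(S^{d-1})}\lesssim\|g\|_{L_{2(d+1)/(d+3)}}$ to a function whose Fourier transform is a bump adapted to~$R$. Consequently,
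\eq{
\|Qu\|_{L_q(S^{d-1})}\lesssim\|Au\|_{L_1},\qquad q=p\,\frac{d-1}{d+1},
}
provided this exponent is greater than one. For instance, the right hand side of~\eqref{Hard} controls the norm of~$\nabla f$ in~$L_{6/5}(S^3)$.

\end{document}
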